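\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\J}{\mathrm{J}_{a,b}}
\newcommand{\Lag}{\mathrm{L}_b}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hk}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Moments for rational $\beta$]{Moments of the transmission eigenvalues and proper delay times for rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moments of the eigenvalue densities of the classical $\beta$-ensembles at finite dimension $n$. For $\beta\in\{1,2,4\}$ Mezzadri and Simm wrote them as single and double sums. For every rational $\beta=2p/q$ in lowest terms, we write the positive and negative moments of the Jacobi and Laguerre ensembles as $(p+q-1)$-fold sums. We then prove that a recurrence of Harer--Zagier type exists if and only if $\beta$ is rational. Its least order is exactly $pq+p+q$ for the Jacobi ensemble and $pq+p+q-1$ for the Laguerre ensemble. The same criterion holds for the Gaussian ensemble, where we construct a recurrence of order $pq+p+q-1$. Such recurrences were previously available when $\beta$ or $4/\beta$ is an even integer.
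\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Several statistics of quantum transport in chaotic cavities are spectral moments of classical random matrix ensembles. This paper concerns the averages
\begin{equation}
M^{(\beta)}_{\mathcal E}(k,n)=\frac1C\int_{I^n}\Bigl(\sum_{j=1}^n x_j^k\Bigr)\prod_{j=1}^n w(x_j)\prod_{i<j}|x_i-x_j|^\beta\,dx_1\dotsm dx_n
\end{equation}
for arbitrary $\beta>0$, where $C$ normalizes the measure. We set $\theta=\beta/2$ and, for $a,b>-1$,
\begin{equation}
w(x)=\begin{cases}
x^{\theta(b+1)-1}(1-x)^{\theta(a+1)-1}, & I=[0,1],\quad \text{Jacobi } (\mathcal E=\J),\\
x^{\theta(b+1)-1}e^{-\theta x}, & I=[0,\infty),\quad \text{Laguerre } (\mathcal E=\Lag),\\
e^{-\theta x^2}, & I=\mathbb R,\quad \text{Gaussian } (\mathcal E=\mathrm G).
\end{cases}
\end{equation}
In these three cases we put $\sigma(x)=x(1-x)$, $x$ and $1$ respectively. Ensemble averages are denoted by $\av{\,\cdot\,}$ and the eigenvalue density, of total mass $n$, by $\rho$. We usually abbreviate the moments to $M(k)$.

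For $\beta\in\{1,2,4\}$ the moments have two special properties. Firstly, Mezzadri and Simm~\cite{MS11} expressed them, with $n$ even if $\beta=1$, as sums of ratios of Gamma functions over at most two indices. Secondly, they obey linear recurrences in $k$ whose length does not depend on $n$. The prototype is due to Harer and Zagier~\cite{HZ86}; further cases were found in~\cite{HT03,Led04,Led09,CMSV16,CMOS19}.

For general $\beta$, Fyodorov and Le Doussal~\cite{FD16} and Mezzadri, Reynolds and Winn~\cite{MRW17} obtained formulae that run over all partitions of $k$, so that the number of indices grows with $k$ and $n$ (see also~\cite{MaS26}). Rahman and Forrester~\cite{RF21} showed that for even $\beta$ the density solves a differential equation of order $\beta+1$. This yields a recurrence, and a duality covers the case where $4/\beta$ is even (see also~\cite{FRS26}). As far as we know, no other value of $\beta$ has been treated, not even $\beta=3$. Whether the Harer--Zagier recursion extends to general $\beta$ was asked in~\cite{Mor12}.

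We show that both properties hold for every rational $\beta$ in the Jacobi and Laguerre ensembles, and we find the exact least order of the recurrence. For irrational $\beta$ there is no such recurrence. The same dichotomy holds for the Gaussian ensemble. The explicit sums follow quickly from~\cite{FD16,MRW17}, once one observes that most partitions do not contribute. The main work lies in the recurrences and their optimality.

Our construction borrows from conformal field theory. We use the free field representation of the Virasoro algebra~\cite{DF84,FF90}, a screening integral of the type studied in~\cite{TK86}, and the passage from null vectors to differential equations introduced in~\cite{BPZ84}. These give an equation of order $(p+1)(q+1)$ for $\av{\prod_j(z-x_j)^{p-q\theta}}$. At $\theta=p/q$ the exponent vanishes, and the first order term is an equation for the resolvent. Differentiating a null vector relation in a parameter is familiar from~\cite{Zam04}. The residues in our lower bound are analogous to those in Zamolodchikov's recursion for conformal blocks~\cite{Zam84}. Rational $\beta$ is also the setting of the recent characterization of the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ processes by loop equations~\cite{BH26}.

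\subsection{Transmission Eigenvalues and Proper Delay Times}
Consider a chaotic cavity whose leads carry $m\ge n$ channels. The moments of its transmission eigenvalues are
\[
M^{(\beta)}_{\J}(k,n),\qquad a=\frac2\beta\Bigl(1+\frac\delta2\Bigr)-1,\quad b=m-n,
\]
where $\delta=0$ for Dyson's ensembles and other values describe Andreev quantum dots. With $n$ channels in total, the moments of the proper delay times are
\[
n^{k-1}M^{(\beta)}_{\Lag}(-k,n),\qquad b=n-1+\frac2\beta,\quad k<\frac{n\beta}2+1.
\]
We refer to~\cite{BFB97,MS11} for these identifications and use them as definitions for other $\beta$. Our formulae and recurrences apply to both families by substitution.

The results are stated in \S\ref{se:results} and the explicit sums are derived in \S\ref{se:sums}. In \S\ref{se:ode} we construct the differential equation for the density. We prove optimality for the Jacobi and Laguerre ensembles in \S\ref{se:sharp} and treat the Gaussian ensemble in \S\ref{se:gauss}.

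\section{Statement of Results}\label{se:results}
Whenever we write $\beta=2p/q$, the positive integers $p$ and $q$ are coprime. We use the Pochhammer symbol $(x)_{(k)}=\Gamma(x+k)/\Gamma(x)$.

\subsection{Explicit Formulae for the Jacobi and Laguerre Ensembles}
The box $(i,j)$, in row $i$ and column $j$ of a partition $\lambda$, has \emph{content} $j-1-\theta(i-1)$. Put
\[
[x]_\lambda=\prod_{(i,j)\in\lambda}\bigl(x+j-1-\theta(i-1)\bigr),\qquad [0]'_\lambda=\lim_{x\to0}\frac{[x]_\lambda}{x},
\]
and
\begin{align*}
\Xi^+_\lambda&=\frac{[\theta(b+n)]_\lambda}{[\theta(a+b+2n)]_\lambda},&
\Xi^-_\lambda&=\frac{[1-\theta(a+b+n+1)]_\lambda}{[1-\theta(b+1)]_\lambda}&&\text{(Jacobi)},\\
\Xi^+_\lambda&=\theta^{-|\lambda|}[\theta(b+n)]_\lambda,&
\Xi^-_\lambda&=\frac{(-\theta)^{|\lambda|}}{[1-\theta(b+1)]_\lambda}&&\text{(Laguerre)}.
\end{align*}

For $\theta=p/q$, let $\Hk$ be the set of boxes that lie in the first $q$ rows or in the first $p$ columns. A partition $\lambda\subset\Hk$ is described by its first $q$ rows $\tau_1\ge\dots\ge\tau_q\ge0$ and by the lengths $\nu_1\ge\dots\ge\nu_p\ge0$ of the columns below them. The only further constraint is that $\nu_j=0$ for $j>\tau_q$. In these coordinates
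\[
[x]_\lambda=\prod_{i=1}^q\bigl(x-\theta(i-1)\bigr)_{(\tau_i)}\prod_{j=1}^p(-\theta)^{\nu_j}\Bigl(q-\frac{x+j-1}{\theta}\Bigr)_{(\nu_j)}.
\]

\begin{theorem}\label{th:sums}
Let $\beta=2p/q$, and let $n$ and $k$ be positive integers. The moments of the Jacobi and Laguerre ensembles are
\begin{equation}\label{eq:sums}
M(\pm k)=k\sum_{|\tau|+|\nu|=k}K_{\tau,\nu}\,[0]'_\lambda\,[\theta n]_\lambda\,\Xi^\pm_\lambda,
\end{equation}
where $\lambda\subset\Hk$ has at most $n$ rows and the lower sign requires $k<\theta(b+1)$. With $t_{ij}=\tau_i-j+\theta(q-i)$, the coefficients are
\begin{align*}
K_{\tau,\nu}&=\theta^{-2|\nu|}g_q(\tau;\theta)\,g_p(\nu;1/\theta)\prod_{i=1}^q\prod_{j:\,\nu_j>0}\frac{(t_{ij}+1)(t_{ij}+\theta)}{(t_{ij}+\theta\nu_j+1)(t_{ij}+\theta\nu_j+\theta)},\\
g_q(\tau;\theta)&=\prod_{i=1}^q\frac1{(\theta(q-i)+1)_{(\tau_i)}(\theta(q-i+1))_{(\tau_i)}}\\
&\quad\times\prod_{1\le i<j\le q}\frac{\tau_i-\tau_j+\theta(j-i)}{\theta(j-i)}\,\frac{(\theta(j-i+1))_{(\tau_i-\tau_j)}}{(\theta(j-i-1)+1)_{(\tau_i-\tau_j)}}.
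\end{align*}
If $\beta$ is an even integer, take the upper sign, put $\tau_1=k-|\nu|$ and sum over $n-1\ge\nu_1\ge\dots\ge\nu_p\ge0$. Then~\eqref{eq:sums} is an identity of meromorphic functions in the half-plane $\operatorname{Re}k>-\theta(b+1)$.
\end{theorem}

\begin{remark}
There are $p+q-1$ free indices, whatever $k$ and $n$ are. This gives single sums for $\beta=2$ and double sums for $\beta=1,4$, with no condition on the parity of $n$.
\end{remark}

\subsection{Recurrences for the Jacobi and Laguerre Ensembles}
Fix $\beta$. A \emph{uniform recurrence of order $d$} is a relation
\begin{equation}\label{eq:rec}
\sum_{r=0}^dP_r(k)\,M(k+r)=0,\qquad P_r\in\C[k,n,a,b],\quad P_0P_d\ne0,
\end{equation}
that holds for all $n\ge1$, all $a,b>-1$ and all integers $k$ beyond some $k_0$. Its \emph{degree} is the largest degree in $k$ of the $P_r$. Parameters that do not occur in the weight are omitted. For $\theta=p/q$ we define
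\[
\Omega=\{\,j\theta-i:\ 0\le i\le p,\ 0\le j\le q\,\},\qquad e_b(\omega)=\omega b+\frac{\omega^2}{\theta}.
\]
Only the pairs $(0,0)$ and $(p,q)$ give the same element of $\Omega$, so $|\Omega|=pq+p+q$.

\begin{theorem}\label{th:main}
For the Jacobi and Laguerre ensembles, a uniform recurrence exists if and only if $\beta$ is rational. For $\beta=2p/q$ the following hold.
\begin{enumerate}
\item The least order of a uniform recurrence is $pq+p+q$ for the Jacobi ensemble and $pq+p+q-1$ for the Laguerre ensemble. In both cases the least degree is $pq+p+q$.
\item One recurrence attains both the least order and the least degree. It holds for every complex $k$ with $\operatorname{Re}k>-\theta(b+1)$, and
\begin{equation}\label{eq:P0}
P_0(k)=\prod_{\omega\in\Omega}\bigl(k+e_b(\omega)\bigr).
\end{equation}
\item The density $\rho$ solves a homogeneous linear differential equation of order $pq+p+q$. Its coefficients are polynomials in $x,n,a,b$, and the leading one is $\sigma^{pq+p+q}$.
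\end{enumerate}
\end{theorem}

\begin{remark}
The order $pq+p+q$ equals $3$ for $\beta=2$, $5$ for $\beta=1,4$, and $\beta+1$ for even $\beta$, in agreement with~\cite{RF21}. For $\beta=3$ it equals $11$. Minimality refers to recurrences valid for all values of the parameters; at special values shorter ones can exist.
\end{remark}

\subsection{The Gaussian Ensembles}
The odd moments vanish, so we replace $M(k+r)$ by $M(2k+2r)$ in~\eqref{eq:rec}.

\begin{theorem}\label{th:gauss}
If $\beta=2p/q$, the Gaussian density solves a monic linear differential equation of order $pq+p+q$ with coefficients in $\C[x,n]$, and the moments satisfy a uniform recurrence of order $pq+p+q-1$.

If $\beta$ is irrational, then for each $n$ the least order of a non-zero operator in $\C(x)[d/dx]$ that annihilates $\rho$ is exactly $n$. In this case there is no uniform recurrence.
\end{theorem}

For rational $\beta$ we have not proved that the Gaussian orders are minimal.

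\begin{remark}
By a theorem of Wilf and Zeilberger~\cite{WZ92}, the sum of a finitely supported proper hypergeometric term over a fixed number of indices satisfies a recurrence with polynomial coefficients. Hence, for irrational $\beta$, no sum of this kind represents the moments for general $n,a,b$. In this sense the range of $\beta$ in theorem~\ref{th:sums} cannot be enlarged.
\end{remark}

\section{Sums over Partitions}\label{se:sums}
Let $\mathsf a(s)$ and $\mathsf l(s)$ be the arm and leg lengths of a box $s\in\lambda$, and put
\[
H_\lambda=\prod_{s\in\lambda}\bigl(\mathsf a(s)+1+\theta\,\mathsf l(s)\bigr)\bigl(\mathsf a(s)+\theta+\theta\,\mathsf l(s)\bigr).
\]
In our notation the result of~\cite{FD16,MRW17} reads as follows. For the Jacobi and Laguerre ensembles, every $\theta>0$ and every positive integer $k$,
\begin{equation}\label{eq:jack}
M(\pm k)=k\sum_{|\lambda|=k}\frac{[0]'_\lambda[\theta n]_\lambda}{H_\lambda}\,\Xi^\pm_\lambda .
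\end{equation}
Here $\lambda$ has at most $n$ rows, and the lower sign requires $k<\theta(b+1)$. Note that $[\theta n]_\lambda=0$ if $\lambda$ has more than $n$ rows.

\begin{lemma}\label{le:carlson}
Let $G(k)=1$ for the Jacobi ensemble and $G(k)=\theta^{-k}\Gamma(k+\theta n(b+n))$ for the Laguerre ensemble. Then $M/G$ is bounded on $\operatorname{Re}k\ge0$. Every uniform recurrence holds throughout $\operatorname{Re}k>-\theta(b+1)$.
\end{lemma}
\begin{proof}
Boundedness is clear in the Jacobi case. In the Laguerre case write $x_j=ty_j$ with $t=\sum_j x_j$. Integrating out $t$ shows that $M/G$ is a constant multiple of $\av{\sum_j y_j^k}$, and $0\le y_j\le1$.

Thus the left-hand side of~\eqref{eq:rec}, divided by $G(k)$, has polynomial growth in a right half-plane and vanishes at the large integers. By Carlson's theorem it is zero. Analytic continuation completes the proof.
\end{proof}

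\begin{proof}[Proof of theorem~\ref{th:sums}]
Two boxes have the same content exactly when they differ by a multiple of $(q,p)$. Hence $[0]'_\lambda=0$ if and only if $(q+1,p+1)\in\lambda$, and only partitions $\lambda\subset\Hk$ contribute to~\eqref{eq:jack}.

It remains to see that $K_{\tau,\nu}=1/H_\lambda$. The standard evaluation of the hook products row by row gives $1/H_\tau=g_q(\tau;\theta)$; see~\cite[Ch.~12]{For10}. By transposition, the boxes below row $q$ contribute $\theta^{-2|\nu|}g_p(\nu;1/\theta)$. Attaching them to $\tau$ lengthens the leg of the box $(i,j)$, $i\le q$, by $\nu_j$. This accounts for the remaining product.

If $q=1$ and $k$ is a large integer, the constraint $\nu_j=0$ for $j>\tau_1$ is vacuous. By Stirling's formula each summand, divided by $G(k)$, has polynomial growth in a right half-plane. The last assertion follows from lemma~\ref{le:carlson} and Carlson's theorem.
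\end{proof}

\section{The Differential Equation}\label{se:ode}
In this section $p$ and $q$ are fixed, while $\theta>0$ is variable. We put
\[
N=(p+1)(q+1),\qquad \mu=p-q\theta,\qquad \partial=d/dz .
\]
Since $p$ and $q$ are coprime, $N$ is even.

\subsection{A Null Vector}
Let $\Lambda=\C[u_1,u_2,\dots]$ be graded by $\deg u_i=i$. For $m\ge1$ define
\begin{equation}\label{eq:Lm}
L_{-m}=\sum_{i\ge1}i\,u_{i+m}\frac{\partial}{\partial u_i}+\theta\sum_{i=1}^{m-1}u_iu_{m-i}+\bigl((m-1)(1-\theta)-\mu\bigr)u_m .
\end{equation}
These are the negative modes of the Fock representation~\cite{FF90}
\[
L_m=\frac12\sum_{i\in\mathbb Z}:\!\alpha_i\alpha_{m-i}\!:-\frac{1-\theta}{\sqrt{2\theta}}(m+1)\alpha_m
\]
of the Virasoro algebra, where $\alpha_{-i}=\sqrt{2\theta}\,u_i$ and $\alpha_i=(i/\sqrt{2\theta})\,\partial/\partial u_i$ for $i\ge1$, and $\alpha_0=-\mu/\sqrt{2\theta}$. The central charge and the weight of the highest weight vector $1$ are
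\[
c=1-\frac{6(1-\theta)^2}{\theta},\qquad h=\frac{\mu(\mu+2-2\theta)}{4\theta}.
\]

We need the following result of Fuchs; see~\cite[Theorem~3.1]{Ast97}. For each level $l$ there is an element $S_l(c,h)=L_{-1}^l+\dotsb$, whose coefficients in the Poincar\'e--Birkhoff--Witt basis are polynomials in $c$ and $h$, with this property: any singular vector of level $l$ in the Verma module with parameters $(c,h)$ is a multiple of $S_l(c,h)$ applied to the highest weight vector.

\begin{lemma}\label{le:null}
There are Laurent polynomials $s_{\mathbf m}(\theta)$ such that
\[
S=L_{-1}^N+\sum_{\substack{m_1+\dots+m_r=N\\ r<N}}s_{\mathbf m}(\theta)\,L_{-m_1}\dotsm L_{-m_r}
\]
annihilates $1\in\Lambda$ for every $\theta>0$.
\end{lemma}
\begin{proof}
Substitute $u_i=y_1^i+\dots+y_{q+1}^i$ and define
\[
\varphi(f)=\int_{|y_j|=1}f\prod_{i<j}|y_i-y_j|^{2\theta}\prod_{j=1}^{q+1}y_j^{-p-1}\frac{dy_j}{2\pi \mathrm i\,y_j}.
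\]
Integration by parts with the vector field $\sum_jy_j^{m+1}\partial/\partial y_j$ shows that $\varphi$ vanishes on
\[
\sum_jy_j^{m+1}\frac{\partial f}{\partial y_j}+(m-p-1)u_mf+\theta f\sum_{i<j}\frac{(y_i^m-y_j^m)(y_i+y_j)}{y_i-y_j}.
\]
The last sum equals $(q-m+1)u_m+\sum_{i=1}^{m-1}u_iu_{m-i}$, so the whole expression is $L_{-m}f$. On the other hand, $\varphi$ is positive on $(y_1\dotsm y_{q+1})^{p+1}$, which has degree $N$.

Therefore the homomorphism from the Verma module to $\Lambda$ is not onto in degree $N$. The two spaces have the same dimension there, so it has a kernel. A homogeneous element of the kernel of least degree is a singular vector, of some level $1\le l\le N$. Hence $S_l(c,h)1=0$.

One value of $l$ occurs for infinitely many $\theta$. For this $l$, the identity $S_l(c,h)1=0$ between Laurent polynomials in $\theta$ holds for all $\theta$. Take $S=L_{-1}^{N-l}S_l(c,h)$.
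\end{proof}

In practice $S$ is found by solving a finite linear system. It does not depend on $n$, $a$, $b$ or the ensemble.

\subsection{Ward Identities}
For $z\notin\mathbb R$ and $f\in\Lambda$ put
\begin{gather*}
X(z)=\frac{\log w(z)}{2\theta}+\sum_{j=1}^n\log(z-x_j),\qquad U_m=\frac{(-1)^{m-1}}{(m-1)!}X^{(m)}(z)\quad(m\ge1),\\
\Psi[f](z)=\av{f(U_1,U_2,\dots)\,e^{\mu X}}.
\end{gather*}
We regard the power factors in $w$ as fixed charges
\[
\eta_0=\frac{\theta(b+1)-1}{2\theta}\ \text{ at }0,\qquad \eta_1=\frac{\theta(a+1)-1}{2\theta}\ \text{ at }1,
\]
and each eigenvalue as a unit charge. The total charge is $U_0=n+\eta_0+\eta_1$, $n+\eta_0$ or $n$, according to the ensemble. Let $h(\eta)=\theta\eta^2+(1-\theta)\eta$ and
\[
h_0=h(\eta_0)=\frac{\theta^2b^2-(1-\theta)^2}{4\theta},\qquad h_1=h(\eta_1)=\frac{\theta^2a^2-(1-\theta)^2}{4\theta}.
\]

\begin{lemma}\label{le:ward}
For homogeneous $f$ we have $\Psi[L_{-m}f]=\mathcal L_m\Psi[f]$. Here $\mathcal L_1=-\partial$, while for $m\ge2$
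\begin{align*}
\mathcal L_m&=\frac{(m-1)h_0}{z^m}+\frac{(m-1)h_1}{(z-1)^m}+\frac{(z-1)\partial+\gamma}{z^{m-1}}-\frac{z\partial+\gamma}{(z-1)^{m-1}}&&\text{\rm(Jacobi)},\\
\mathcal L_m&=\frac{(m-1)h_0}{z^m}-\frac{\partial+\theta U_0+\mu/2}{z^{m-1}}+\frac\theta4\,\delta_{m2}&&\text{\rm(Laguerre)},\\
\mathcal L_m&=(\theta z^2-2\theta n+1-\theta-\mu)\delta_{m2}-2\theta z\,\delta_{m3}+\theta\,\delta_{m4}&&\text{\rm(Gaussian)}.
\end{align*}
All functions of $z$ stand to the left of $\partial$, and $\gamma=\deg f+h_0+h_1-h(U_0)-\mu U_0$.
\end{lemma}
\begin{proof}
The case $m=1$ follows from $\partial X=U_1$ and $\partial U_i=-iU_{i+1}$.

Consider the Jacobi ensemble. Label all $n+2$ charges by $\alpha$, with positions $x_\alpha$ and strengths $\eta_\alpha$. Then $U_m=\sum_\alpha\eta_\alpha(z-x_\alpha)^{-m}$, and $e^{\mu X}$ times the joint density is proportional to
\[
F=\prod_\alpha(z-x_\alpha)^{\mu\eta_\alpha}\prod_{\alpha<\alpha'}|x_\alpha-x_{\alpha'}|^{2\theta\eta_\alpha\eta_{\alpha'}}.
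\]
Let $\xi_m(x)=(z-x)^{1-m}$. For $m\ge1$ we have
\[
\frac{\xi_m(x)-\xi_m(x')}{x-x'}=\sum_{i=1}^{m-1}(z-x)^{-i}(z-x')^{i-m}.
\]
Treating all positions as variables, we obtain
\begin{equation}\label{eq:local}
\sum_\alpha\Bigl(\xi_m(x_\alpha)\frac{\partial}{\partial x_\alpha}+h(\eta_\alpha)\xi_m'(x_\alpha)\Bigr)\bigl(f(U)F\bigr)=(L_{-m}f)(U)\,F.
\end{equation}
For $m=0$ the left-hand side equals $(\gamma-h_0-h_1)f(U)F$. Accordingly, put $E_0=(\gamma-h_0-h_1)\Psi[f]$ and $E_m=\Psi[L_{-m}f]$ for $m\ge1$.

For $m\ge2$, combine these identities according to
\[
\sigma(x)\xi_m(x)=\sigma(z)\xi_m(x)-\sigma'(z)\xi_{m-1}(x)+\tfrac12\sigma''\xi_{m-2}(x),
\]
and integrate over the eigenvalues. Since $h(1)=1$, each eigenvalue contributes a total derivative. There are no boundary terms, because $\sigma w$ vanishes at $0$ and $1$. The fixed charges sit at the zeros of $\sigma$, so
\[
\sigma(z)E_m-\sigma'(z)E_{m-1}+\tfrac12\sigma''E_{m-2}=\sum_{t\in\{0,1\}}h_t\,\sigma'(t)\,\xi_m(t)\,\Psi[f].
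\]
The general solution of this recursion in $m$ is
\[
E_m=\sum_{t\in\{0,1\}}\bigl(h_t\,\xi_m'(t)\Psi[f]+\xi_m(t)Z_t\bigr).
\]
The values of $E_0$ and $E_1$ give $Z_0=((z-1)\partial+\gamma)\Psi[f]$ and $Z_1=-(z\partial+\gamma)\Psi[f]$, as required.

For the other two ensembles let $U^\circ_m=\sum_\alpha\eta_\alpha(z-x_\alpha)^{-m}$. In the Laguerre case $U_1=U_1^\circ-\frac12$. In the Gaussian case $U_1=U_1^\circ-z$ and $U_2=U_2^\circ+1$. Otherwise $U_m=U_m^\circ$. The computation above applies with two changes. The multiplication terms of~\eqref{eq:Lm} appear with $U^\circ$ in place of $U$. The exponential in $w$ adds the term
\[
-\theta\,(zU^\circ_{m-1}-U^\circ_{m-2})f
\]
in the Laguerre case, and twice this term in the Gaussian case. When $U^\circ$ is expressed through $U$, the two changes cancel up to scalar multiples of $f$. In the Gaussian case this gives the stated formula directly. In the Laguerre case it gives
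\[
zE_m-E_{m-1}=\Bigl(h_0z^{1-m}+\Bigl(\frac{\theta z}4-\theta U_0-\frac\mu2\Bigr)\delta_{m2}-\frac\theta4\delta_{m3}\Bigr)\Psi[f],
\]
and the formula follows by induction on $m$.
\end{proof}

Lemmas~\ref{le:null} and~\ref{le:ward} imply that
\begin{equation}\label{eq:bpz}
\mathcal D_\theta\av{e^{\mu X}}=0,\qquad \mathcal D_\theta=\sum_{r=0}^Nc_r(z;\theta)\,\partial^{N-r},\quad c_0=1,
\end{equation}
where $\mathcal D_\theta$ is obtained from $S$ by replacing each $L_{-m}$ by $\mathcal L_m$. We record three properties of this operator.

\smallskip
(a) The function $\sigma^rc_r$ is a polynomial in $z$ of degree at most $r$, with coefficients in $\C[\theta^{\pm1},n,a,b]$. In the Gaussian case it has the parity of $r$. Indeed, the coefficient of $\partial^{m-r}$ in $\mathcal L_m$ has this form, and the form is preserved under composition.

(b) In the Jacobi and Laguerre cases, $\mathcal D_\theta z^s=\mathcal I(s,h_0)z^{s-N}+O(z^{s-N+1})$ at $z=0$. The polynomial $\mathcal I$ is found by replacing $\mathcal L_m$ with $z^{-m}((m-1)h_0-z\partial)$. It is monic of degree $N$ in $s$, and its coefficients depend only on $h_0$ and $\theta$. At $z=1$ the Jacobi operator gives $\mathcal I(s,h_1)$ in the same way.

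(c) Let $\pi(y_1,y_2)$ be obtained from $S$ by the substitutions $L_{-1}\to y_1$, $L_{-2}\to y_2$ and $L_{-m}\to0$ for $m\ge3$. The part of $\mathcal I(s,h_0)$ of top degree in $(s,b)$ is $\pi(-s,\theta b^2/4)$. In the Laguerre case $\sum_rc_r\xi^{N-r}\to\pi(-\xi,\theta/4)$ as $z\to\infty$. In the Gaussian case the part of $\sum_rc_r\xi^{N-r}$ of top degree in $(z,\xi)$ is $\pi(-\xi,\theta z^2)$. In all three statements the $\mathcal L_m$ with $m\ge3$ contribute only lower order terms.

\subsection{The Limit $\theta\to p/q$}
Let $W(z)=\int_I\rho(x)(z-x)^{-1}dx$.

\begin{proposition}\label{pr:ode}
We have $\mathcal D_{p/q}=D\,\partial$, where $D$ is monic of order $N-1$. The operator $R_*=\sigma^{N-1}D$ has polynomial coefficients. At $\theta=p/q$ the function $R_*W$ is a polynomial, and $R_*\rho=0$.
\end{proposition}
\begin{proof}
For $\mu\ne0$, equation~\eqref{eq:bpz} can be written as
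\[
\mathcal D_\theta\,\frac{\av{e^{\mu X}}-1}{\mu}=-\frac{c_N(z;\theta)}{\mu}.
\]
As $\theta\to p/q$, the quotient on the left tends to $\av X$ by dominated convergence. The convergence is locally uniform in $z\notin\mathbb R$, so the derivatives converge too. Hence $c_N(z;p/q)=0$, which gives the factorization. Moreover,
\[
D\Bigl(W+\frac{w'}{2\theta w}\Bigr)=\frac1q\,\frac{\partial c_N}{\partial\theta}(z;p/q).
\]
By (a), $R_*$ has polynomial coefficients and $R_*W$ is rational, with poles only at zeros of $\sigma$.

Let $z$ approach such a zero $t$ vertically. Since $\rho$ is integrable, $W^{(u)}(z)=o(|z-t|^{-u-1})$. The coefficient of $\partial^u$ in $R_*$ is divisible by $\sigma^u$, so $R_*W=o(|z-t|^{-1})$ and there is no pole. Thus $R_*W$ is a polynomial, the same one in both half-planes. Taking the jump across the real axis gives $R_*\rho=0$.
\end{proof}

This proves part (3) of theorem~\ref{th:main}. For the Jacobi and Laguerre ensembles, (a) allows us to write
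\begin{equation}\label{eq:Rstar}
R_*=\sum_{r=0}^{N-1}P^*_r(-z\partial-1)\,z^r,\qquad P^*_r\in\C[k,n,a,b].
\end{equation}
Insert the expansion $W\sim\sum_{k\ge0}M(k)z^{-k-1}$, valid as $z\to \mathrm i\infty$. The coefficient of $z^{-k-1}$ in $R_*W$ must vanish, so
\begin{equation}\label{eq:recstar}
\sum_{r=0}^{N-1}P^*_r(k)\,M(k+r)=0,\qquad k\ge0.
\end{equation}
By (b), $P_0^*(k)=Q(-k-1)$, where $sQ(s-1)=\mathcal I(s,h_0)$. The polynomial $Q$ is monic of degree $N-1$ and does not involve $n$ or $a$. Hence~\eqref{eq:recstar} is a uniform recurrence of degree $N-1$ and order at most $N-1$.

\section{Jacobi and Laguerre Ensembles}\label{se:sharp}
Let $\K=\C(n,a,b)$. To a recurrence~\eqref{eq:rec} we attach the operator
\[
R=\sum_rP_r(-z\partial-1)\,z^r,
\]
whose differential order is the degree of the recurrence.

For a non-zero $A\in\K(z)[\partial]$, write $Az^s=I_A(s)z^{s+g}+O(z^{s+g+1})$ with $I_A\ne0$. The roots of the indicial polynomial $I_A$ are the \emph{exponents} of $A$ at $0$. The degree of $I_A$ is at most the order of $A$, and $I_{A'A}(s)=I_{A'}(s+g)I_A(s)$. For the operator $R$ we have $I_R(s)=P_0(-s-1)$. We shall show that every uniform recurrence has all the exponents $e_b(\omega)-1$, $\omega\in\Omega$.

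\subsection{Poles of the Negative Moments}
For irrational $\theta$, let $\Hk$ be the set of all boxes. Then, for every $\theta$, we have $[0]'_\lambda\neq0$ if and only if $\lambda\subset\Hk$, and distinct boxes of $\Hk$ have distinct contents.

\begin{lemma}\label{le:boundary}
In any uniform recurrence, $P_0(-e_b(\omega))$ vanishes identically
\begin{enumerate}
\item for $\omega=j\theta$, $j=1,2,\dots$, if $\theta$ is irrational;
\item for $\omega\in\{0,\pm\theta,\dots,\pm q\theta,\pm1,\dots,\pm p\}$, if $\theta=p/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_k\in\K$ be the right-hand side of~\eqref{eq:jack} with the lower sign and with no restriction on the number of rows. It equals $M(-k)$ when $n$ is a positive integer and $b$ is large. These parameter values are Zariski dense, so lemma~\ref{le:carlson} gives the following identity in $\K$:
\begin{equation}\label{eq:neg}
\sum_{r=0}^dP_r(-k)\,m_{k-r}=0,\qquad k>d.
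\end{equation}
The only denominator in $m_k$ that depends on the parameters is
\[
[1-\theta(b+1)]_\lambda=\prod_{(j,\ell)\in\lambda}(\ell-\theta j-\theta b).
\]
Fix $(j,\ell)\in\Hk$. On the hyperplane $\theta b=\ell-\theta j$, the function $m_k$ has at most a simple pole. Only partitions that contain the rectangle $(\ell^j)$ contribute to the residue. Hence the residue is zero for $k<j\ell$ and is a non-zero polynomial in the other parameters for $k=j\ell$.

If $j\ell>d$, it follows from~\eqref{eq:neg} that $P_0(-j\ell)=0$ on this hyperplane. On it we also have
\[
j\ell=e_b(j\theta)=e_b(-\ell).
\]
Fix $j$, with $j\le q$ in the rational case, and let $\ell$ vary. The polynomial $P_0(-e_b(j\theta))$ vanishes on infinitely many hyperplanes, so it is zero. In the rational case we may also fix $\ell\le p$ and let $j$ vary, which gives $\omega=-\ell$.

For the remaining values we use the involution $\iota:(n,a,b)\mapsto(n+b,a,-b)$. By~\eqref{eq:jack}, the rational functions $M(k)$, $k\ge1$, are invariant under $\iota$. So the polynomials $\iota P_r$ also form a uniform recurrence. Since $\iota e_b(\omega)=e_b(-\omega)$, we obtain $\omega=-j\theta$ and $\omega=\ell$.

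Finally, both recurrences hold at $k=0$ by lemma~\ref{le:carlson}, and $M(0)=n$. Apply $\iota$ to the second one and subtract the first. The result is $bP_0(0)=0$, which is the case $\omega=0$.
\end{proof}

For irrational $\theta$, the lemma gives the non-zero polynomial $P_0\in\K[k]$ infinitely many roots. Thus there is no uniform recurrence. In the rest of this section $\theta=p/q$.

\subsection{The Remaining Exponents}
The elements of $\Omega$ not covered by lemma~\ref{le:boundary} are $j\theta-i$ with $1\le i<p$ and $1\le j<q$. We reach them by taking a second residue.

Fix such a $j$, restrict the parameters to the hyperplane $\Pi_j=\{n+b+j=0\}$, and put $\ell=\theta(b+j)=-\theta n$. Define the formal series
\begin{equation}\label{eq:Y}
Y_j=\sum_\kappa(j\ell+|\kappa|)\,\frac{[-j\theta]_\kappa\,[-\ell]_\kappa\,\epsilon_\kappa}{[1-\ell-(j+1)\theta]_\kappa\,H_\kappa}\,z^{j\ell+|\kappa|-1}.
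\end{equation}
The sum is over all partitions, with $\epsilon_\kappa=[1-\theta(a+1)]_\kappa$ in the Jacobi case and $\epsilon_\kappa=(-\theta)^{|\kappa|}$ in the Laguerre case.

\begin{lemma}\label{le:interior}
On $\Pi_j$ we have $R_*Y_j=0$. Any non-zero operator with coefficients in $\C[z,a,b]$ that annihilates $Y_j$ has the exponents $e_b(j\theta-i)-1$, $1\le i<p$.
\end{lemma}
\begin{proof}
First let $\ell$ be a large integer. Take the residue of $\sum_km_kz^{k-1}$ at $\theta b=\ell-\theta j$. By~\eqref{eq:neg}, the resulting series is annihilated by $R_*$. Now set $\theta n=-\ell$. The factor $[-\ell]_\lambda$ forces $\lambda_1\le\ell$, so $\lambda$ consists of the rectangle $(\ell^j)$ with a partition $\kappa$ below it.

Each box added to $\kappa$ lengthens the legs of $j$ boxes of the rectangle. The resulting products telescope, and
\[
H_\lambda=H_{(\ell^j)}H_\kappa\,\frac{[-\ell-j\theta]_\kappa\,[1-\ell-(j+1)\theta]_\kappa}{[-\ell]_\kappa\,[1-\ell-\theta]_\kappa}.
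\]
The other factors that the boxes of $\kappa$ contribute to~\eqref{eq:jack} are
\[
\frac{[-j\theta]_\kappa\,[-\ell-j\theta]_\kappa\,\epsilon_\kappa}{[1-\ell-\theta]_\kappa}.
\]
The contribution of the rectangle is non-zero for generic $a$. After dividing by it, we recover the terms of~\eqref{eq:Y} with $|\kappa|\le\ell$. Each coefficient of $R_*Y_j$ is therefore a rational function of $\ell$ that vanishes at all large integers. This proves the first claim.

For the second claim, note that $[-j\theta]_\kappa=0$ if $\kappa$ contains the box $(q-j+1,p+1)$. So only $\kappa\subset\Hk$ occur in $Y_j$, and the poles of its coefficients in $\ell$ are simple. Fix $1\le i<p$ and $r\ge1$. The pole at $\ell=i-\theta(j+r)$ comes from the box $(r,i)$, so the first term of the residue corresponds to $\kappa=(i^r)$. This term does not vanish, for the following reasons.
\begin{itemize}
\item We have $j\ell+ir=e_b(j\theta-i)=-(j\theta-i)(j+r)\ne0$.
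\item A zero factor in $[-j\theta]_{(i^r)}$ or $[-\ell]_{(i^r)}$ would make a positive multiple of $\theta$ equal to an integer smaller than $p$. This is impossible.
\item The polynomial $\epsilon_\kappa$ is non-zero.
\end{itemize}
Take this residue in the coefficients of $AY_j=0$. We find that $I_A(e_b(j\theta-i)-1)$ vanishes at $\ell=i-\theta(j+r)$. This holds for every $r$, so it vanishes identically.
\end{proof}

The indicial polynomial $Q$ of $R_*$ does not involve $n$, so it is unchanged by restriction to $\Pi_j$. Lemmas~\ref{le:boundary} and~\ref{le:interior} supply all of its $N-1$ roots:
\begin{equation}\label{eq:Q}
Q(s)=\prod_{\omega\in\Omega}\bigl(s+1-e_b(\omega)\bigr).
\end{equation}
After a change of overall sign in~\eqref{eq:recstar}, this is~\eqref{eq:P0}.

\begin{proposition}\label{pr:divide}
The operator of every uniform recurrence is a left multiple of $R_*$ in $\K(z)[\partial]$.
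\end{proposition}
\begin{proof}
The operators of uniform recurrences, together with their shifts and zero, form a left ideal over $\C[n,a,b,z,z\partial]$. Let $A$ be a non-zero member of least differential order. Division with remainder, followed by clearing denominators, shows that every member is a left multiple of $A$ in $\K(z)[\partial]$. In particular $R_*=A'A$. It suffices to show that $A$ has order $N-1$.

Since $\deg Q$ equals the order of $R_*$, the degree of $I_A$ equals the order of $A$. Also $I_A$ divides $Q$. So the exponents of $A$ are $e_b(\omega)-1$, with $\omega$ in a set $T\subset\Omega$ whose size is the order of $A$. By lemma~\ref{le:boundary}, we need only prove that $j\theta-i\in T$ for $1\le i<p$ and $1\le j<q$.

No two roots of $Q$ differ by an integer, because they have different slopes in $b$. Hence, for each $\omega\in\Omega$, the equation $R_*y=0$ has a unique formal solution
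\[
y_\omega=z^{e_b(\omega)-1}\bigl(1+O(z)\bigr).
\]
Its coefficients lie in $\C(b)[n,a]$, since computing them requires division only by values of $Q$. In particular $y_\omega$ can be restricted to $\Pi_j$. For $\omega\in T$ the operator $A$ has a solution of the same form. That solution is annihilated by $R_*$, so it is $y_\omega$.

Divide $A$ by the highest possible power of $n+b+j$ and restrict it to $\Pi_j$. We obtain a non-zero operator $\bar A$ of order at most $|T|$ that annihilates the restrictions of the $y_\omega$, $\omega\in T$. Its exponents are therefore exactly $e_b(\omega)-1$, $\omega\in T$.

Now $j\theta\in T$. By lemma~\ref{le:interior} and uniqueness, the restriction of $y_{j\theta}$ is $Y_j/(j\ell)$. Thus $\bar AY_j=0$, and the second part of that lemma gives $j\theta-i\in T$.
\end{proof}

In particular, the least degree of a uniform recurrence is $N-1$.

\subsection{The Least Order}
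Let $R$ be the operator of a uniform recurrence of order $d$.

\emph{Jacobi ensemble.} Write $R=\sum_mf_m(z)(z\partial)^m$, where $\deg f_m\le d$. Each non-zero $f_m$ vanishes to order at most $d$ at $z=1$. The indicial polynomial of $R$ at $z=1$ is a combination of the falling factorials $s(s-1)\dotsm(s-m+1)$ for those $m$ that maximize $m-\operatorname{ord}_{z=1}f_m$. These $m$ differ from each other by at most $d$. Factoring out the shortest falling factorial, we see that at most $d$ exponents at $z=1$ lie outside $\mathbb Z_{\ge0}$.

By (b) and~\eqref{eq:Q}, the exponents of $R_*$ at $z=1$ are the $N-1$ distinct elements $e_a(\omega)-1$ of $\K$. None of them lies in $\mathbb Z_{\ge0}$. By proposition~\ref{pr:divide} they are exponents of $R$. Hence $d\ge N-1$, and~\eqref{eq:recstar} attains this bound.

\emph{Laguerre ensemble.} For a non-zero operator $A$, define $\chi_A\neq0$ by
\[
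e^{-\xi z}Ae^{\xi z}=z^g\chi_A(\xi)+O(z^{g-1}),\qquad z\to\infty.
\]
Then $\chi_{A'A}=\chi_{A'}\chi_A$. From (c) and~\eqref{eq:Q},
\begin{equation}\label{eq:pi}
\pi(-s,\theta b^2/4)=s\prod_{\omega\in\Omega}(s-\omega b).
\end{equation}
Therefore $\chi_{R_*}(\xi)=\prod_{\omega\in\Omega}(\xi-\omega)$, which has $N-2$ non-zero roots. On the other hand, $\chi_R$ is a combination of the powers $\xi^{g-r}$, $0\le r\le d$, so it has at most $d$ non-zero roots. Proposition~\ref{pr:divide} gives $d\ge N-2$.

By (a), the coefficient $P^*_{N-1}$ in~\eqref{eq:Rstar} is the constant $\lim_{z\to\infty}c_{N-1}=\chi_{R_*}(0)$. This is zero, because $0\in\Omega$. So~\eqref{eq:recstar} has order $N-2$.

Together with lemma~\ref{le:carlson}, this completes the proof of theorem~\ref{th:main}.\qed

\section{Gaussian Ensembles}\label{se:gauss}
\subsection{Rational $\beta$}
The differential equation is $D\rho=0$, from proposition~\ref{pr:ode}. By (a), $D$ is a combination of monomials $z^t\partial^u$ with $t+u\le N-1$ and $t+u$ odd. By (c) and~\eqref{eq:pi}, its part of top degree has symbol $\prod_{\omega\in\Omega}(\xi-2\omega z)$. Hence $\partial^{N-1}$ and $z^{N-2}\partial$ occur in $D$, but $z^{N-1}$ does not.

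The coefficient of $z^{-k-1}$ in $z^tW^{(u)}$ is
\[
(-1)^u(k+t)(k+t-1)\dotsm(k+t-u+1)\,M(k+t-u).
\]
Since $DW$ is a polynomial, each odd $k\ge N-1$ gives a relation among the even moments $M(k-N+1),\dots,M(k+N-3)$. Its two extreme coefficients are non-zero polynomials in $k$. This is a uniform recurrence of order $N-2$.

\subsection{Irrational $\beta$}
Fix $n$. We use a first order system of the kind studied in~\cite{FR12}. For $0\le r\le n-1$ define functions $v_r$ by
\[
\int\phi(x)v_r(x)\,dx=\av{\phi(x_1)\prod_{j=2}^{r+1}(x_1-x_j)},
\]
so that $\rho=nv_0$. Integrate by parts with the vector field $\partial/\partial x_1+\sum_{l>r+1}\partial/\partial x_l$. For $2\le j\le r+1<l$, the quotient $(x_1-x_j)/(x_l-x_j)$ may be replaced by $\frac12$, by the symmetry between $j$ and $l$. This gives
\begin{equation}\label{eq:system}
v_r'=-2\theta(n-r)\,x\,v_r+A_rv_{r-1}+B_rv_{r+1},
\end{equation}
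where $A_r=r(1+\theta(n-r+1))$ and $B_r=2\theta(n-r-1)$.

Eliminating $v_1,\dots,v_{n-1}$ yields a monic equation $E\rho=0$ of order $n$ with polynomial coefficients. All of its solutions are entire.

The diagonal coefficients in~\eqref{eq:system} are distinct. So for each $r$ there is a formal solution at infinity whose $r$-th component has leading term
\[
e^{-\theta(n-r)x^2}x^{\gamma_r},\qquad \gamma_r=\frac{A_rB_{r-1}-A_{r+1}B_r}{2\theta}.
\]
Its zeroth component is smaller by a factor of exact order $x^{-r}$. Putting $j=n-r$, we obtain a basis of formal solutions of $E$:
\[
e^{-\theta jx^2}x^{g_j}\bigl(1+O(x^{-1})\bigr),\qquad g_j=1-j+\theta j(2n+1-3j),\quad 1\le j\le n.
\]

Let $A\in\C(x)[d/dx]$ be the monic operator of least order $d\ge1$ that annihilates $\rho$. It is a right factor of $E$. The exponentials above are distinct, so the formal solutions of $A$ are spanned by those with $j$ in some set $T$ of size $d$.

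The Wronskian of $A$ is entire, and its logarithmic derivative is a rational function. The coefficient of $1/x$ in the expansion of this function at infinity counts the zeros of the Wronskian. Computing the same coefficient from the formal solutions, we find that
\[
\theta\sum_{j\in T}j(2n+1-3j)+\Bigl(\frac{d(d-1)}2-\sum_{j\in T}(j-1)\Bigr)\in\mathbb Z_{\ge0}.
\]
Since $\theta$ is irrational, the first sum is zero. The bracket is negative unless $T=\{1,\dots,d\}$. For this set the first sum equals $d(d+1)(n-d)$. Hence $d=n$.

Finally, suppose that there is a uniform recurrence. Choose $n$ larger than its degree and such that $P_0$ does not vanish identically in $k$. The operator
\[
R=x^{2k_0}\sum_rP_r\Bigl(-\frac12\Bigl(x\frac d{dx}+1\Bigr)\Bigr)x^{2r}
\]
is non-zero and has order less than $n$. The even moments of $R\rho$ vanish by the recurrence, and the odd ones vanish by symmetry. By~\eqref{eq:system}, $R\rho$ has Gaussian decay, so $R\rho=0$. This contradicts $d=n$ and completes the proof of theorem~\ref{th:gauss}.\qed

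\begin{thebibliography}{99}
\bibitem{Ast97} A. Astashkevich, \emph{On the structure of Verma modules over Virasoro and Neveu--Schwarz algebras}, Comm. Math. Phys. \textbf{186} (1997), 531--562.
\bibitem{BPZ84} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nucl. Phys. B \textbf{241} (1984), 333--380.
\bibitem{BH26} P. Bourgade and J. Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.
\bibitem{BFB97} P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, \emph{Quantum mechanical time-delay matrix in chaotic scattering}, Phys. Rev. Lett. \textbf{78} (1997), 4737.
\bibitem{CMOS19} F. D. Cunden, F. Mezzadri, N. O'Connell and N. Simm, \emph{Moments of random matrices and hypergeometric orthogonal polynomials}, Comm. Math. Phys. \textbf{369} (2019), 1091--1145.
\bibitem{CMSV16} F. D. Cunden, F. Mezzadri, N. Simm and P. Vivo, \emph{Large-$N$ expansion for the time-delay matrix of ballistic chaotic cavities}, J. Math. Phys. \textbf{57} (2016), 111901.
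\bibitem{DF84} V. S. Dotsenko and V. A. Fateev, \emph{Conformal algebra and multipoint correlation functions in 2D statistical models}, Nucl. Phys. B \textbf{240} (1984), 312--348.
\bibitem{FF90} B. L. Feigin and D. B. Fuchs, \emph{Representations of the Virasoro algebra}, in Representation of Lie Groups and Related Topics, Gordon and Breach, 1990.
\bibitem{For10} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.
\bibitem{FRS26} P. J. Forrester, A. A. Rahman and B.-J. Shen, \emph{Edge density expansions for the classical Gaussian and Laguerre ensembles}, arXiv:2603.22974.
\bibitem{FR12} P. J. Forrester and E. M. Rains, \emph{A Fuchsian matrix differential equation for Selberg correlation integrals}, Comm. Math. Phys. \textbf{309} (2012), 771--792.
\bibitem{FD16} Y. V. Fyodorov and P. Le Doussal, \emph{Moments of the position of the maximum for GUE characteristic polynomials and for log-correlated Gaussian processes}, J. Stat. Phys. \textbf{164} (2016), 190--240.
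\bibitem{HT03} U. Haagerup and S. Thorbj{\o}rnsen, \emph{Random matrices with complex Gaussian entries}, Expo. Math. \textbf{21} (2003), 293--337.
\bibitem{HZ86} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.
\bibitem{Led04} M. Ledoux, \emph{Differential operators and spectral distributions of invariant ensembles from the classical orthogonal polynomials. The continuous case}, Electron. J. Probab. \textbf{9} (2004), 177--208.
\bibitem{Led09} M. Ledoux, \emph{A recursion formula for the moments of the Gaussian orthogonal ensemble}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{45} (2009), 754--769.
\bibitem{MaS26} A. Maltsev and N. Simm, \emph{Moments at the hard edge and Rayleigh functions}, arXiv:2604.18113.
\bibitem{MRW17} F. Mezzadri, A. K. Reynolds and B. Winn, \emph{Moments of the eigenvalue densities and of the secular coefficients of $\beta$-ensembles}, Nonlinearity \textbf{30} (2017), 1034.
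\bibitem{MS11} F. Mezzadri and N. J. Simm, \emph{Moments of the transmission eigenvalues, proper delay times and random matrix theory I}, J. Math. Phys. \textbf{52} (2011), 103511.
\bibitem{Mor12} A. Morozov, \emph{Challenges of $\beta$-deformation}, arXiv:1201.4595.
\bibitem{RF21} A. A. Rahman and P. J. Forrester, \emph{Linear differential equations for the resolvents of the classical matrix ensembles}, Random Matrices Theory Appl. \textbf{10} (2021); arXiv:1908.04963.
\bibitem{TK86} A. Tsuchiya and Y. Kanie, \emph{Fock space representations of the Virasoro algebra: intertwining operators}, Publ. RIMS \textbf{22} (1986), 259--327.
\bibitem{WZ92} H. S. Wilf and D. Zeilberger, \emph{An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent. Math. \textbf{108} (1992), 575--633.
\bibitem{Zam84} Al. B. Zamolodchikov, \emph{Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude}, Comm. Math. Phys. \textbf{96} (1984), 419--422.
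\bibitem{Zam04} Al. B. Zamolodchikov, \emph{Higher equations of motion in Liouville field theory}, Int. J. Mod. Phys. A \textbf{19}, Suppl. 2 (2004), 510--523.
\end{thebibliography}
\end{document}
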